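# Generic Vanishing Fails for Covers of Small Degree in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any abelian surface in any characteristic $p>0$, and let $n$ be coprime with $p$. We prove that $A$ has a smooth finite cover of degree $n$ violating Generic Vanishing if and only if $n\geq 3$. For generically finite covers the threshold is $n=2$, over every abelian variety of dimension at least 2.

## 1 Introduction

Much of the birational geometry of irregular complex varieties rests on the following theorem of Green and Lazarsfeld.

**Theorem 1.1** (Generic Vanishing, [GL87]). Let $X$ be a smooth complex projective variety of maximal Albanese dimension. Then
$$V^i(\omega_X)=\{P\in \mathrm{Pic}^0(X)\mid H^i(X,\omega_X\otimes P)\neq 0\}$$
has codimension at least $i$ in $\mathrm{Pic}^0(X)$.

The loci $V^i(\mathcal F)\subset\widehat A$ are defined in the same way for a coherent sheaf $\mathcal F$ on an abelian variety $A$. One calls $\mathcal F$ a GV-sheaf if $\operatorname{codim}V^i(\mathcal F)\geq i$ for all $i$ [PP11]. Over $\mathbb C$, Hacon proved that $a_*\omega_X$ is a GV-sheaf for every morphism $a:X\to A$ from a smooth projective variety [Hac04].

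From now on we work over an algebraically closed field $\mathbb K$ of characteristic $p>0$. Here Generic Vanishing holds up to nilpotence under the Cartier operator [HP13, Bau25], and it holds for surfaces that lift to $W_2(\mathbb K)$ [Wan15]. In general it is false. Hacon and Kovács found counterexamples of dimension at least 3 [HK12]. For $p\geq3$, Filipazzi then constructed a principally polarized abelian surface $A$ and a smooth finite cover $a:S\to A$, of degree coprime with $p$, such that $S$ violates Kodaira Vanishing and $a_*\omega_S$ is not a GV-sheaf [Fil16].

Filipazzi's cover is obtained from a Raynaud–Mukai surface through a fiber product and a cyclic cover of large order, and its degree is not controlled. One could therefore hope that Generic Vanishing survives when the degree is small compared with $p$. We determine exactly which degrees occur in his theorem, and we remove the restrictions on $p$ and on $A$.

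**Theorem 1.2** (Main Result). Let $A$ be an abelian surface, $L$ an ample line bundle on $A$, and $n$ a positive integer coprime with $p$. If $n\geq3$, there is a smooth projective surface $S$ such that

- there is a finite morphism $a:S\to A$ of degree $n$;
- $H^1(S,a^*L^{-1})\neq0$;
- $h^1(A,a_*\omega_S\otimes P)\geq h^0(A,L)$ for every $P\in\widehat A$, so that $a_*\omega_S$ is not a GV-sheaf.

If $n\leq2$, then $a_*\omega_S$ is a GV-sheaf for every smooth finite cover $a:S\to A$ of degree $n$.

**Observation 1.3.** For $p\geq5$, Generic Vanishing thus fails by an arbitrarily large amount for triple covers, although their monodromy group has order coprime with $p$. The existence statement extends to all multiples of the degrees above (Observation 3.1). We do not treat finite covers of the remaining degrees $p^s$ and $2p^s$ with $s\geq1$.

As in [Fil16], we obtain consequences for the Fourier–Mukai transform and in higher dimension.

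**Corollary 1.4.** Let $a:S\to A$ be as in Theorem 1.2, with $n\geq3$. Let $\mathcal P$ be the pull-back of the Poincaré bundle to $S\times\widehat A$. Then $R^1p_{\widehat A,*}\mathcal P$ has rank at least $h^0(A,L)$. Moreover, for every abelian variety $B$, the push-forward of $\omega_{S\times B}$ under the finite morphism $S\times B\to A\times B$ of degree $n$ is not a GV-sheaf.

Two ideas in the proof are known. Exact 1-forms with many zeros contradict Kodaira Vanishing, as in the work of Tango, Raynaud and Mukai [Tan72, Ray78, Muk13]. A suitable failure of Kodaira Vanishing in turn contradicts Generic Vanishing [Wan15, Fil16].

The new ingredient is an explicit cover of degree $n$ carrying such a form. Along an ample curve, its equation agrees to very high order with a Frobenius pull-back. This is reminiscent of Mahler's use of $p$-th powers to approximate algebraic functions [Mah49]. The equation defines a non-normal surface, and the main point is that its normalization is smooth.

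Finally, we allow the cover to contract subvarieties. The threshold then drops by one, and there is no condition on $p$ and $n$.

**Theorem 1.5.** Let $A$ be an abelian variety of dimension $g\geq2$, and let $n\geq2$. There is a smooth projective variety $X$ such that

- the Albanese morphism of $X$ is a separable, generically finite surjection $a:X\to A$ of degree $n$;
- $V^1(\omega_X)=\mathrm{Pic}^0(X)$;
- $V^{g-1}(a_*\omega_X)=\widehat A$.

This is also optimal. Indeed, a birational morphism $a:X\to A$ of smooth projective varieties satisfies $Ra_*\omega_X=\omega_A$ [CR11].

## 2 Counterexamples to KV of prescribed degree

We abbreviate Kodaira Vanishing and Generic Vanishing as KV and GV. Let $X$ be a smooth variety with absolute Frobenius $F$, and set $B_X=F_*\mathcal O_X/\mathcal O_X$. By the Cartier isomorphism, the differential identifies $B_X$ with a subbundle of $F_*\Omega^1_X$.

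Let $M$ be a line bundle and $G$ a rational section of $M^p$. The transition functions of $M^p$ are $p$-th powers, so $dG$ is a well-defined rational section of $\Omega^1_X\otimes M^p$.

**Lemma 2.1.** Let $X$, $M$ and $G$ be as above.

1. If $dG$ is non-zero, regular, and vanishes along $pE$ for an effective divisor $E$, then $M^{-1}(E)$ embeds in $B_X$.
2. If $H^0(X,M^p)=0$, then $H^0(X,B_X\otimes M)$ injects into $H^1(X,M)$.

*Proof.* In (1), $dG$ is a global section of $F_*\Omega^1_X\otimes M(-E)$. It lies in the subbundle $B_X\otimes M(-E)$ generically, hence everywhere. Part (2) follows from the exact sequence $0\to M\to F_*M^p\to B_X\otimes M\to0$. $\square$

The covers can be built over an arbitrary surface.

**Proposition 2.2.** Let $T$ be a smooth projective surface, $L$ an ample line bundle on $T$, and $n\geq3$ an integer coprime with $p$. There are a smooth projective surface $S$ and a finite morphism $a:S\to T$ of degree $n$ such that $a^*L$ embeds in $B_S$. In particular, $H^1(S,a^*L^{-1})\neq0$.

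At finitely many points of $T$ we will not compute $S$ explicitly. There we use the following test.

**Lemma 2.3.** Let $a:S\to T$ be finite and flat of degree $n$, with discriminant divisor $\Delta$. Let $o$ be a point of a smooth curve $\Gamma\subset T$, and let $K$ be the fraction field of $\widehat{\mathcal O}_{\Gamma,o}$. Assume that $(\Delta\cdot\Gamma)_o=n-1$, and that $S\times_T\operatorname{Spec}K$ is the spectrum of a field. Then $a^{-1}(o)$ is a single point, at which $S$ is smooth.

*Proof.* Write $S\times_T\operatorname{Spec}\widehat{\mathcal O}_{\Gamma,o}=\operatorname{Spec}R$. Then $R$ is an order in a separable field extension of $K$ of degree $n$, and its discriminant has valuation $n-1$. The extension is totally ramified, because $\mathbb K$ is algebraically closed. So the discriminant of the maximal order has valuation at least $n-1$. Therefore $R$ is the maximal order, which is a discrete valuation ring. Thus the Cartier divisor $a^*\Gamma$ has one point over $o$ and is regular there, and the same follows for $S$. $\square$

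### 2.1 The set-up

Fix a very ample line bundle $H$ on $T$. It is enough to construct covers for which $a^*H^N$ embeds in $B_S$, with $N$ as large as we wish.

Put $m=n-1\geq2$. Choose general sections $y,z,\psi$ of the following line bundles.

| | $y$ | $z$ | $\psi$ |
|---|---|---|---|
| $p\nmid m$ | $H^m$ | $H^n$ | $H^{n(m-1)}$ |
| $p\mid m$ | $H$ | $H$ | $H^m$ |

Define
$$u=y^n+z\psi,\qquad D=\{z=0\},\qquad \Gamma=\{y=0\},\qquad T^\circ=T\setminus D.$$
On $T^\circ$ we trivialize $H$ étale locally so that $z=1$. Then $u$ becomes a regular function on $T^\circ$, namely $u/z^m$ in the first case and $u/z^n$ in the second. We may assume the following.

(a) The curves $D$ and $\Gamma$ are smooth and irreducible, they meet transversally, and $\psi$ has no zero on $D\cap\Gamma$.

(b) The function $u$ has finitely many critical points on $T^\circ$, and $u\neq0$ at each of them.

Property (a) is Bertini's theorem. For (b), note that the 1-jet of $\psi$ at a given point is arbitrary. Hence $du=0$ imposes two conditions on $\psi$, and $u=du=0$ imposes three.

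In each case we will write a polynomial of degree $n$, with non-zero discriminant, in the fiber coordinate $t$ of a line bundle on $T$. The corresponding binary form defines a divisor $S_0$ in a $\mathbb P^1$-bundle over $T$. We let $a:S\to T$ be the normalization of $T$ in the generic fiber of $S_0\to T$. Normal surfaces are Cohen–Macaulay, so $a$ is finite and flat of degree $n$. We denote its discriminant divisor by $\Delta$. Over an open set where $S_0$ is smooth and finite over $T$, we have $S=S_0$, and $\Delta$ is cut out by the discriminant of the binary form.

### 2.2 The case $p\nmid n-1$

Here $p$ is odd, since it does not divide $n(n-1)$. Let $q$ be a large power of $p$ with $m\mid q-1$, and let $c\in\mathbb K$ be general. Put
$$k=\frac{q-1}{m},\qquad v=u^k+cz^{q-1}.$$
With $t$ the fiber coordinate of $H^{q-n}$, we define $S_0$ by
$$u\,t^n-n\,y^q\,t+m\,v=0. \tag{1}$$
The discriminant of this trinomial is $\pm n^nm^m\,u^{n-2}(uv^m-y^{nq})$. Since $u^{1+km}=u^q=y^{nq}+z^q\psi^q$, we have
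$$uv^m-y^{nq}=z^{q-1}b,\qquad b\equiv z\psi^q+mc\,u^{q-k}\pmod{z^{q-1}}. \tag{2}$$

Where $u\neq0$, we choose étale locally a root $x$ of $x^m=u$, and we set $s=xt$. Multiplying (1) by $x$ turns it into
$$\Phi(s):=s^n-ny^qs+mx^q+mc\,xz^{q-1}=0. \tag{3}$$

**Claim.** Over $T^\circ$, the surface $S_0$ is smooth and finite.

*Proof.* Where $u\neq0$, equation (3) is monic. With $z=1$, its differential is $\Phi'(s)\,ds+mc\,dx$. So a singular point must lie over a critical point of $u$ at which $(x^q+cx)^m=y^{nq}$. By (b), there is no such point for general $c$.

Where $u=0$, we have $v=c\neq0$, so $t=0$ is not a root. In the coordinate $\sigma=1/t$, the equation reads $u-ny^q\sigma^m+mv\sigma^n=0$. At $\sigma=0$ its differential is $du\neq0$. There is at most one other root, and it is simple. $\blacksquare$

**Claim.** The morphism $a$ is étale over the generic point of $D$. Along each component of $a^{-1}(D)$, the function $\Phi'(s)$ vanishes to order at most $(q-1)/2$.

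*Proof.* We work over the strict henselization of $T$ at the generic point of $D$, where $x$ and $y$ are units. A multiple root of $\Phi$ modulo $z$ satisfies $s^m=y^q$, and hence $y^qs=x^q$. It is therefore unique. It is only a double root, since $\Phi''=nm\,s^{m-1}$.

By Hensel's lemma, $\Phi$ is the product of one quadratic factor and $n-2$ linear factors, pairwise coprime modulo $z$. By (2), the discriminant of the quadratic factor has valuation $q-1$. This number is even and $p\neq2$, so the quadratic factor splits as well. Its two roots differ by an element of valuation $(q-1)/2$. Both assertions follow. $\blacksquare$

**Claim.** The surface $S$ is smooth and connected.

*Proof.* By the previous claims, $\Delta=\{u^{n-2}b=0\}$. The restriction of $u^{n-2}b$ to $D$ is a non-zero constant times a power of $y$. Hence $a$ is étale over $D\setminus\Gamma$.

Let $o\in D\cap\Gamma$. On $\Gamma$ the function $z$ is a uniformizer at $o$, and $u=z\psi$. So $u$, $b$ and $v$ have orders $1$, $1$ and $k$, respectively. In particular, $(\Delta\cdot\Gamma)_o=n-1$.

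On $\Gamma$, equation (1) becomes $t^n=-mv/u$, and the right-hand side has order $k-1$. From $km=q-1$ we get $k-1\equiv-q \pmod n$. Thus $k-1$ is coprime with $n$, and the equation is irreducible over the fraction field of $\widehat{\mathcal O}_{\Gamma,o}$. By Lemma 2.3, $S$ has a single point over $o$ and is smooth there. Every component of $S$ surjects onto $T$, so $S$ is connected. $\blacksquare$

We now produce the exact form. Choose $0<i<p$ with $mi\equiv1\pmod p$. By (1), the element $ut$ is integral over $\mathcal O_T$. Hence
$$G=u^it\in H^0\big(S,\,a^*H^{\,q+n(mi-1)}\big),$$
and the exponent of $H$ is divisible by $p$. Where $u\neq0$ we have $G=x^{mi-1}s$, so $dG=x^{mi-1}ds$. Differentiating (3) gives
$$\Phi'(s)\,ds=-mc\,d(xz^{q-1}).$$
The right-hand side vanishes to order exactly $q-2$ along $a^{-1}(D)$. Therefore $dG\neq0$, and $dG$ vanishes to order at least $(q-3)/2$ along the reduced divisor $a^*D$.

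Recall that $D\in|H^n|$. By Lemma 2.1, $a^*H^N$ embeds in $B_S$ for
$$N=n\Big\lfloor\frac{q-3}{2p}\Big\rfloor-\frac{q+n(mi-1)}{p}=\Big(\frac n2-1\Big)\frac qp+O(1).$$
Since $n\geq3$, this tends to infinity with $q$.

### 2.3 The case $p\mid n-1$

Let $q$ be a large power of $p$ with $n\mid q-1$. Let $c\in\mathbb K$ and $l\in H^0(T,H)$ be general, and put
$$k=\frac{q-1}{n},\qquad v=u^k+cz^{q-1},\qquad r=y^q+z^{q-1}l.$$
With $t$ the fiber coordinate of $H$, we define $S_0$ by
$$(vt-r)^n=z^{n(q-1)}(t^n-u). \tag{4}$$
The rational section $w=(vt-r)/z^{q-1}$ of $a^*H$ satisfies
$$w^n=t^n-u. \tag{5}$$
As before, we compute
$$uv^n-r^n=z^{q-1}b,\qquad b\equiv z\psi^q+nc\,u^{q-k}-n\,y^{mq}l\pmod{z^{q-1}}. \tag{6}$$
In particular, $b|_D=ny^{mq}(cy-l)$ has only simple zeros on $D\setminus\Gamma$.

**Claim.** Over $T^\circ$, the surface $S_0$ is smooth and finite.

*Proof.* Set $z=1$. Since $c$ is general, $v^n\neq1$ at the zeros and at the critical points of $u$. Thus (4) is non-trivial on the fibers where $u=0$. It is also non-trivial where $u\neq0$, because there $t^n-u$ has distinct roots. This proves finiteness.

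By (b), equation (5) defines a smooth threefold in $T^\circ\times\mathbb A^2$. The functions $w-u^kt+y^q$ and $t$, together with the sections of $H$, embed it in an affine space. The part of $S_0$ where $t\neq\infty$ is the general hyperplane section
$$w-u^kt+y^q=ct-l,$$
so it is smooth by Bertini's theorem.

In the coordinate $\sigma=1/t$, the equation is $(v-r\sigma)^n=1-u\sigma^n$. At $\sigma=0$ we have $v^n=1$. Hence $dv=ku^{k-1}du\neq0$ there, and $S_0$ is smooth at these points too. $\blacksquare$

**Claim.** The surface $S$ is smooth over $D\setminus\Gamma$, and $a$ is étale over the generic point of $D$. Along each component of $a^{-1}(D)$, the sections $w$ and $t$ have orders $k$ and $0$.

*Proof.* Near a point of $D\setminus\Gamma$, both $v$ and $r$ are units. Substituting $t=(r+z^{q-1}w)/v$ into (5) gives
$$v^nw^n=(r+z^{q-1}w)^n-uv^n.$$
Put $w=z^kw'$ and divide by $z^{q-1}$. We obtain an equation of degree $n$ for $w'$, with regular coefficients, which reduces modulo $z$ to
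$$v^nw'^{\,n}=-b.$$
Near the given point, it defines a finite cover that agrees with $S_0$ outside $D$. The restriction of this cover to $D$ is a smooth curve, since $b|_D$ has simple zeros. So the cover is smooth and coincides with $S$. The remaining assertions follow from the reduced equation. $\blacksquare$

**Claim.** The surface $S$ is smooth and connected.

*Proof.* Regard $v,r,u,\varepsilon$ as independent variables. Then
$$\operatorname{disc}\big((vt-r)^n-\varepsilon(t^n-u)\big)\equiv\pm n^n\varepsilon^{n-1}(uv^n-r^n)^{n-1}\pmod{\varepsilon^n}.$$
This is a congruence between polynomials with integer coefficients, so it can be checked over $\mathbb C$. There it follows from the expansion of the roots, which begins with
$$\frac rv+\frac{\zeta\,\varepsilon^{1/n}(r^n-uv^n)^{1/n}}{v^2},\qquad \zeta^n=1.$$
Now set $\varepsilon=z^{n(q-1)}$. By (6) and the previous claims, $\Delta$ has an equation congruent to $b^{n-1}$ modulo $z^{q-1}$.

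Let $o\in D\cap\Gamma$. On $\Gamma$, both $u$ and $b$ have order 1 at $o$. Since $q>n$, we get $(\Delta\cdot\Gamma)_o=n-1$. On $\Gamma$ we also have $t=(z^{q-1}/v)(w+l)$, where $z^{q-1}/v$ has order $q-1-k>0$. So (5) is an Eisenstein equation for $w$. Lemma 2.3 applies, and we conclude as in Section 2.2. $\blacksquare$

For the exact form, we take
$$G=\frac{u^{p-1}w}{t^m}=\frac{u^{p-1}t}{w^m}-\frac{u^p}{(tw)^m},$$
where the second equality follows from (5). This is a rational section of $a^*H^{np-2m}$. Since $p\mid m$, the exponent $np-2m$ is divisible by $p$, and the last term in the display is a $p$-th power.

Over $T^\circ$, the first expression shows that $dG$ is regular where $t\neq0$. This includes $t=\infty$, where $w/t$ is regular. The second expression shows that $dG$ is regular where $t=0$ and $w\neq0$. The remaining points lie over the set $\{u=r=0\}$, which is finite because $l$ is general.

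Along $a^{-1}(D)$, the section $G$ has order $k$, which is coprime with $p$. Therefore $dG$ is non-zero, regular on $S$, and vanishes along $(k-1)a^*D$. By Lemma 2.1, $a^*H^N$ embeds in $B_S$ for
$$N=\Big\lfloor\frac{k-1}{p}\Big\rfloor-\frac{np-2m}{p}.$$
This tends to infinity with $q$, so $a^*L$ embeds in $B_S$ in both cases. Lemma 2.1(2) with $M=a^*L^{-1}$ then gives $H^1(S,a^*L^{-1})\neq0$. Proposition 2.2 is proved. $\square$

## 3 Counterexamples to GV

### 3.1 Finite covers

*Proof (Theorem 1.2).* Let $n\geq3$, and apply Proposition 2.2 with $T=A$. This gives the first two assertions.

Let $P\in\widehat A$ with $P^{pn}\not\simeq\mathcal O_A$. Taking norms, we see that $a^*P^p$ has no non-zero section. By Lemma 2.1, there are injections
$$H^0(A,L\otimes P)\hookrightarrow H^0(S,B_S\otimes a^*P)\hookrightarrow H^1(S,a^*P).$$
By semicontinuity, $h^1(S,a^*P)\geq h^0(A,L)$ for every $P\in\widehat A$. Serre duality gives the third assertion.

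If $n=1$, then $a$ is an isomorphism, and $\mathcal O_A$ is a GV-sheaf. If $n=2$, then $p$ is odd and $a_*\omega_S=\mathcal O_A\oplus M$, where $M^2$ is the class of the branch divisor. Effective divisors on $A$ are nef, so one of the following holds.

- $M$ is ample. Then $V^1(M)$ and $V^2(M)$ are empty.
- Up to a twist by $\widehat A$, $M$ is the pull-back of an ample line bundle on an elliptic quotient. Then $V^1(M)$ is a curve and $V^2(M)$ is empty.
- $M\in\widehat A$. Then $V^1(M)$ and $V^2(M)$ are a point.

In each case $a_*\omega_S$ is a GV-sheaf. $\square$

*Proof (Corollary 1.4).* The first statement follows from generic base change. By the Künneth formula, the locus $V^{1+\dim B}(a_*\omega_S\boxtimes\mathcal O_B)$ contains $\widehat A\times\{0\}$, which has codimension $\dim B$. $\square$

**Observation 3.1.** Let $e\geq2$, let $M$ be very ample on $S$, and let $S'\subset S\times\mathbb P^1$ be a general member of $|M\boxtimes\mathcal O(e)|$. Then $S'$ is smooth and connected, and $S'\to S$ is finite and separable of degree $e$. The exact form stays non-zero on $S'$. Hence the non-vanishing statements of Theorem 1.2 also hold in degree $ne$.

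### 3.2 A generically finite cover of the plane

We turn to Theorem 1.5, and we no longer use the notation of Sections 2.1–2.3. Let $C$ be the smooth projective curve with affine equation $\beta^e+\beta=\alpha^b$, where
$$(b,e)=(n,p)\ \text{ if }p\nmid n,\qquad (b,e)=(n+1,n)\ \text{ if }p\mid n.$$
Let $f=\beta$ in the first case and $f=\alpha$ in the second.

The integers $b$ and $e$ are coprime, so $C$ has one point at infinity, and its genus is $(b-1)(e-1)/2\geq1$. The map $f:C\to\mathbb P^1$ is separable of degree $n$ and totally ramified over $\infty$. The form $d\alpha$ has no zero or pole on the affine part. Since the genus is positive, it is regular at infinity too. The group $\mu_b$ acts on $C$ by scaling $\alpha$, with quotient $\mathbb P^1$.

Let $\delta$ be the degree of the ramification divisor of $f$. Choose a power $q$ of $p$ with $b\mid q-1$ and $q-2\geq p(\delta+1)$. On $\mathbb P^2$, consider the pencil
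$$\tau=\frac{x^q-xz^{q-1}}{y^q-yz^{q-1}}.$$
Its base scheme consists of the $q^2$ reduced points of $\mathbb A^2(\mathbb F_q)$. The $\mathbb F_q$-points of the plane also underlie the counterexamples to Kawamata–Viehweg Vanishing in [CT16].

Let $S_0\subset\mathbb P^2\times C$ be the ample divisor defined by $\tau=f$. It is the base change by $f$ of the blow-up of the base points. So it is smooth where $f$ is étale, and its fibers over $C$ are reduced. Hence $S_0$ is an irreducible normal surface.

Let $S$ be the minimal resolution of $S_0$, with projections $\pi:S\to\mathbb P^2$ and $\gamma:S\to C$. Let $\mu_b$ act on $\mathbb P^2$ trivially if $p\nmid n$, and by scaling $x$ if $p\mid n$. Then $\mu_b$ acts on $S$, compatibly with $\pi$ and $\gamma$.

**Claim.** The form $\gamma^*d\alpha$ is non-zero and vanishes along $p\,\pi^*\{z=0\}$. In particular, $H^1(S,\omega_S\otimes\pi^*\mathcal O(1))\neq0$.

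*Proof.* The form is non-zero because $\pi$ is separable and $d\tau\neq0$.

Let $E$ be a component of $\pi^*\{z=0\}$, of multiplicity $h$. No base point lies on $\{z=0\}$. So, after inverting $\tau$ and $f$ if necessary, $\tau$ is regular at the generic point of $\pi(E)$. There $d\tau$ is divisible by $z^{q-2}$, and hence $\operatorname{ord}_E(df)\geq(q-2)h$.

If $E$ dominates $C$, then $d\alpha/df$ is a unit along $E$, and we are done. Otherwise, let $s$ be a uniformizer of $C$ at $\gamma(E)$, and put $j=\operatorname{ord}_E(ds)$. Then $\operatorname{ord}_E(s)\leq j+1$, and $df/ds$ has order at most $\delta$ on $C$. Thus
$$p(\delta+1)h\leq(q-2)h\leq\delta(j+1)+j<(\delta+1)(j+1).$$
Therefore $\operatorname{ord}_E(d\alpha)\geq j\geq ph$. The last assertion follows from Lemma 2.1 and Serre duality. $\blacksquare$

**Claim.** The exceptional curves of $S\to S_0$ are rational.

*Proof.* The generic fiber of $\gamma$ has affine equation $x^q-x=f(y^q-y)$. Adjoin $f^{1/q}$ and put $w=x-f^{1/q}y$. Then $w^q=x-fy$, so $x$ and $y$ are polynomials in $w$. Hence a blow-up of $C'\times\mathbb P^1$ surjects onto $S$ over $C$, for a finite cover $C'\to C$. It follows that all curves in the fibers of $\gamma$ are rational. $\blacksquare$

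### 3.3 Passing to abelian varieties of any dimension

*Proof (Theorem 1.5).* Let $\Lambda\subset\mathbb P^2$ be the union of the members of the pencil lying over the branch points of $f$. Let $\Sigma$ be the finite set formed by the base points and by $\Lambda\cap\{z=0\}$. The map $\tau$ is smooth along $\Lambda\setminus\Sigma$. Over $\mathbb P^2\setminus\Sigma$, the morphism $\pi$ is therefore the base change of $f$ by $\tau$.

Choose an étale isogeny $\rho:A'\to A$ with kernel $\mu_b$. Let $H=\rho^*H_0$, with $H_0$ very ample on $A$. Each eigenspace of $H^0(A',H)$ is the space of sections of a translate of $H_0$, so it realizes all 1-jets at every point of $A'$. Choose general eigenvectors $s_0,s_1,s_2$, with characters such that
$$\phi=(s_0:s_1:s_2):A'\dashrightarrow\mathbb P^2$$
is equivariant. We may assume that

- $W=\{s_0=s_1=s_2=0\}$ is smooth of codimension 3, hence empty if $g=2$;
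- on $U=A'\setminus W$, the map $\phi$ is generically smooth, smooth over $\Sigma$, and transversal to $\Lambda\setminus\Sigma$.

Indeed, generic smoothness can be imposed at one point. For each of the other properties, failure at a given point imposes at least $g+1$ conditions on the 1-jets of the $s_i$.

Put $\mathcal Q=\pi^*T_{\mathbb P^2}(-1)$, a rank 2 quotient of $\mathcal O_S^3$. The triple $(s_0,s_1,s_2)$ induces a section of $H\boxtimes\mathcal Q$. Let $X'\subset A'\times S$ be its zero scheme, with projection $a':X'\to A'$. Over $U$ we have $X'_U=U\times_{\mathbb P^2}S$, which is smooth by our choice of $\phi$. The scheme $X'$ is also smooth along $W\times S$, where the $ds_i$ are independent. It has pure dimension $g$.

The morphism $a'$ is finite outside $W\cup\phi^{-1}(\Sigma)$, and the preimage of this set has dimension at most $g-1$. So every component of $X'$ surjects onto $A'$. Since $f$ is totally ramified over $\infty$, the fiber over a general point of $\{s_1=0\}$ is a single point. Hence $X'$ is connected, and $a'$ is separable of degree $n$.

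The group $\mu_b$ acts freely on $X'$. We set $X=X'/\mu_b$ and let $a:X\to A$ be the induced morphism. Then $X'=X\times_AA'$.

**Claim.** The morphism $a$ is the Albanese morphism of $X$.

*Proof.* We write $H^1$ for cohomology with coefficients in $\mathbb Q_\ell$, where $\ell\neq p$. Let $Z\subset U$ be a general complete intersection surface in $A'$, with $Z=A'$ if $g=2$. Then $Y=Z\times_{\mathbb P^2}S_0$ is an ample divisor in the smooth threefold $Z\times C$.

The morphism $X'_U\to U\times_{\mathbb P^2}S_0$ is proper and birational, with normal target. Its non-trivial fibers are connected unions of rational curves. So the Albanese morphism of $X'$ factors through it over $U$, and induces a morphism $Y\to\mathrm{Alb}(X')$. We obtain maps
$$H^1(A'\times C)\longrightarrow H^1(X')=H^1(\mathrm{Alb}(X'))\longrightarrow H^1(Y).$$
The composite is bijective by the weak Lefschetz theorem. By Bertini's connectedness theorem [Jou83, Théorème 7.1], every connected étale cover of $X'$ stays connected over $Z$. Thus $H^1(X')\to H^1(a'^{-1}(Z))$ is injective, and so is the second map above. Hence $H^1(X')=H^1(A'\times C)$.

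Taking $\mu_b$-invariants gives $H^1(X)=H^1(A)$. So $\mathrm{Alb}(X)\to A$ is an isogeny, and $X$ surjects onto $\mathrm{Alb}(X)$. The isogeny is separable because $a$ is. It has degree one because some fiber of $a$ is a single point. $\blacksquare$

**Claim.** For general $P\in\mathrm{Pic}^0(A')$, we have $H^1(X',\omega_{X'}\otimes a'^*P)\neq0$.

*Proof.* Write $\omega_S(1)=\omega_S\otimes\pi^*\mathcal O(1)$. The Koszul complex gives an exact sequence
$$0\to\mathcal O_{A'}\boxtimes\omega_S\to H\boxtimes(\mathcal Q\otimes\omega_S)\to H^2\boxtimes\omega_S(1)\to\omega_{X'}\to0.$$
After twisting by a non-trivial $P$, the first term has no cohomology. So the group in question contains the cokernel of
$$H^0(H\otimes P)\otimes H^1(\mathcal Q\otimes\omega_S)\longrightarrow H^0(H^2\otimes P)\otimes H^1(\omega_S(1)).$$
The image of this map lies in $\big(\sum_i s_iH^0(H\otimes P)\big)\otimes H^1(\omega_S(1))$. That is a proper subspace, since $3h^0(H)<2^gh^0(H)$ and $H^1(\omega_S(1))\neq0$. $\blacksquare$

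For $g\geq3$, this claim reflects a failure of Grauert–Riemenschneider Vanishing along $W$, which is the mechanism used in [HK12].

**Claim.** For general $P\in\mathrm{Pic}^0(A')$, we have $H^{g-1}(A',a'_*\omega_{X'}\otimes P^{-1})\neq0$.

*Proof.* This group is dual to $\mathrm{Ext}^1(a'_*\omega_{X'},P)$. Since $W$ has codimension 3, the Ext group can be computed on $U$.

Grauert–Riemenschneider Vanishing for surfaces [Kol13, Theorem 10.4] gives $R^1\pi_*\omega_S=0$. As $\phi$ is smooth over $\Sigma$, the higher direct images of $\omega_{X'}$ vanish on $U$. By Grothendieck duality, the Ext group is therefore $H^1(X'_U,a'^*P)$.

The pull-back of $d\alpha$ to $X'_U$ is non-zero, and by Lemma 2.1 it embeds $a'^*H$ in $B_{X'_U}$. Taking norms shows that $H^0(X'_U,a'^*P^p)=0$ for general $P$. So the non-zero space $H^0(A',H\otimes P)$ injects into $H^1(X'_U,a'^*P)$. $\blacksquare$

Finally, $\rho_*\mathcal O_{A'}$ is a direct sum of finitely many elements of $\widehat A$. The last two claims thus show that $\widehat A$ is covered by finitely many translates of the closed set $V^1(\omega_X)$, and also by finitely many translates of $V^{g-1}(a_*\omega_X)$. Since $\widehat A$ is irreducible, both sets equal $\widehat A$. This proves Theorem 1.5. $\square$
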